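\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\step}[1]{\smallskip\noindent\emph{Step #1.}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\title[Sharp thresholds without symmetry]{Convergence and sharp thresholds for the porous medium equation with combustion and nonradial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

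\begin{abstract}
Zhou [arXiv:2607.23429] recently proved a spreading--transition--vanishing
trichotomy for radial solutions of the porous medium equation with a
combustion reaction in dimensions $N\ge2$. His reaction is monotone near the
ignition temperature $\theta$ and admits no nonconstant radial stationary
solution tending to $\theta$. We remove the radial symmetry and both
conditions on the reaction. For every locally Lipschitz combustion reaction
and every bounded, nonnegative, compactly supported initial profile, the
threshold in the amplitude is sharp. The transition solution tends to
$\theta$ when $N=2$. When $N\ge3$ it tends uniformly to one translate of one
ground state solution, even if the ground states form a continuum.
\end{abstract}
\maketitle

\section{Introduction}

For the equation $u_t=\Delta u+f(u)$ with a combustion reaction, small
compactly supported data lead to vanishing and large ones lead to spreading
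\cite{AW}. In one dimension, Zlato\v{s} \cite{Zlatos} and Du and Matano
\cite{DM} showed that a single threshold separates the two regimes, provided
that $f$ is nondecreasing just above the ignition temperature.

In higher dimensions, Du and Pol\'a\v{c}ik \cite{DP} proved locally uniform
convergence to a stationary solution for compactly supported data. They
require a H\"older continuous $f'$ and a nondegeneracy condition on the zeros
of $f$. Muratov and Zhong \cite{MZ} identified the threshold solutions for
radially nonincreasing data. They need additional hypotheses on $f$ and, when
$N\ge3$, on the set of stationary solutions.

This paper concerns the degenerate problem
\begin{equation}\label{eq:PDE}
 \begin{cases}
 u_t=\Delta u^m+f(u),&x\in\R^N,\quad t>0,\\
 u(x,0)=u_0(x),&x\in\R^N,
 \end{cases}
 \qquad m>1,\quad N\ge2.
\end{equation}
G\'arriz \cite{Garriz} found criteria for spreading and for vanishing. The
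one-dimensional trichotomy is due to Lou and Zhou \cite{LZ}, and Liu and Wu
\cite{LW} refined their description of the free boundary at the threshold.

The closest result to ours is that of Zhou \cite{Zhou}. He proved the
trichotomy for \eqref{eq:PDE} for radial data that are positive on a ball and
nondegenerate at its boundary. Besides some smoothness of $f$ and $f'(1)<0$,
he assumed:
\begin{enumerate}
\item[(F2)] $f$ is nondecreasing in a right neighborhood of the ignition
temperature $\theta$;
\item[(F3)] if $N\ge3$, no bounded nonconstant positive radial stationary
solution tends to $\theta$ at infinity.
\end{enumerate}
Condition (F3) excludes simple reactions. Take $f(u)=(u-\theta)_+^p(1-u)$ with
$p>(N+2)/(N-2)$. By the Pohozaev identity, a radial stationary solution whose
central value is slightly above $\theta$ never reaches $\theta$, and so it
decreases to $\theta$ at infinity.

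We show that radial symmetry, (F2) and (F3) are all unnecessary. Our only
hypothesis on $f$ is the following.

\begin{assumption}\label{ass}
The function $f$ is locally Lipschitz on $[0,\infty)$, and there is
$\theta\in(0,1)$ such that $f=0$ on $[0,\theta]\cup\{1\}$, $f>0$ on
$(\theta,1)$, and $f<0$ on $(1,\infty)$.
\end{assumption}

Let $\mathscr Y$ be the set of nonzero, nonnegative, compactly supported
functions in $L^\infty(\R^N)$. For $N\ge3$, let $\cS$ be the set of
\emph{ground state solutions}, that is, positive radial functions $U$ with
\[
 \Delta U^m+f(U)=0\quad\text{in }\R^N,\qquad U_r<0\quad(r>0),\qquad
 U(\infty)=0.
\]
A solution \emph{vanishes} if it tends to $0$ uniformly as $t\to\infty$, and
\emph{spreads} if it tends to $1$ locally uniformly. Otherwise it is a
\emph{transition solution}.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold and let $\phi\in\mathscr Y$. Denote by
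$u_\sigma$ the solution of \eqref{eq:PDE} with $u_0=\sigma\phi$. There is
$\sigma_*\in(0,\infty]$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item \textup{Vanishing.} For $0<\sigma<\sigma_*$, $u_\sigma$ vanishes.
\item \textup{Spreading.} For $\sigma>\sigma_*$, $u_\sigma$ spreads.
\item \textup{Transition.} Let $\sigma_*<\infty$. If $N=2$, then
$u_{\sigma_*}(\cdot,t)\to\theta$ locally uniformly. If $N\ge3$, then
$u_{\sigma_*}(x,t)\le C|x|^{-(N-2)/m}$, and there are $U_*\in\cS$ and
$x_*\in\R^N$ such that
\[
 u_{\sigma_*}(\cdot,t)\to U_*(\cdot-x_*)\quad\text{uniformly in }\R^N
 \text{ as }t\to\infty.
\]
\end{enumerate}
\end{theorem}

This contains the main theorem of \cite{Zhou}. Since $\phi$ is arbitrary,
every solution with data in $\mathscr Y$ converges. When $N\ge3$, the limit is
never $\theta$ or a stationary solution tending to $\theta$. By
Lemma~\ref{lem:spread}, $\sigma_*$ is finite if $\phi$ has a positive lower
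bound on a large enough ball, so $\cS$ is never empty. We treat only amplitude
families $\sigma\phi$, and not the general monotone families of \cite{DM}.

The zero number argument of \cite{LZ,Zhou} is not available without symmetry,
and our proof rests on four other arguments.

First, a solution with negative energy spreads. For $m=1$ this was proved in
\cite{MZ} with an exponentially weighted functional. We use instead an
obstacle problem, which is insensitive to the degeneracy. It follows that a
transition solution dissipates only a finite amount of energy. When $N\ge3$, a
Pohozaev identity then confines the set $\{u\ge\theta\}$ to a fixed ball.

Second, we show that the center of the solution converges. For semilinear
equations with $f'(0)<0$ this can be done with a spectral gap \cite{BJP}, but
there is no gap here. We use a weighted $L^1$ estimate for a reflection plane
that moves with the solution.

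Third, we exclude oscillation along a continuum of ground states. An entropy
inequality shows that each oscillation must be connected to a fixed earlier
time through the exterior region. We count these connections in the spirit of
Matano's lap number \cite{Matano}.

Finally, we compare a solution with a dilated copy of a smaller one, as in
\cite{Zlatos}. In the plane, the square of the heat flux leaving the reaction
zone is asymptotically proportional to the integral of a primitive of the
reaction. A primitive is monotone even when the reaction is not, and this
replaces (F2).

Section~\ref{sec:prelim} collects standard tools, and
Section~\ref{sec:energy} gives the energy criterion and its consequences.
Sections~\ref{sec:local}, \ref{sec:sym} and~\ref{sec:conv} prove localization,
asymptotic symmetry and convergence when $N\ge3$. Section~\ref{sec:sharp}
proves sharpness and Theorem~\ref{thm:main}.

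\section{Preliminaries}\label{sec:prelim}

Throughout, we write
\[
 W=u^m,\qquad\Theta=\theta^m,\qquad h(s)=f(s_+^{1/m}),\qquad
 H(s)=\int_0^sh.
\]
The function $h$ is locally Lipschitz, and $H$ is nondecreasing on
$(-\infty,1]$ and decreasing on $[1,\infty)$. We take $R_0>0$ with
$\supp u_0\subset\overline B_{R_0}$.

We use the following standard facts; see \cite{Sacks,DF,Vazquez}. For
$u_0\in\mathscr Y$, problem \eqref{eq:PDE} has a unique bounded very weak
solution. Its support is bounded on bounded time intervals, and it is
classical where it is positive. Bounded solutions obey interior H\"older
estimates. The function $u_\sigma(\cdot,T)$, $T>0$, depends continuously on
$\sigma$ in the uniform norm. The comparison principle holds for bounded very
weak sub- and supersolutions, and it gives
$\limsup_{t\to\infty}\max u(\cdot,t)\le1$.

Two solutions satisfy Kato's inequality
\begin{equation}\label{eq:kato}
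 \partial_t(u-v)_+\le\Delta(u^m-v^m)_++|f(u)-f(v)|\mathbf1_{\{u>v\}}.
\end{equation}
If $v$ is the reflection of $u$ in a hyperplane, then $(u^m-v^m)_+$ vanishes
on that hyperplane. We may then test \eqref{eq:kato} in a half-space with
nonnegative functions that vanish on its boundary.

Comparison with Barenblatt solutions gives two more facts.
\begin{enumerate}
\item[(B1)] If $u(\cdot,t)\le\theta$ for some $t$, then $u$ vanishes.
\item[(B2)] For each $k\ge1$ there are $\tau_k,c_k>0$ with the following
property. If $0<\kappa\le\theta$ and $u(\cdot,t)\ge\kappa$ in $B_r(x_0)$, then
$u\ge c_k\kappa$ in
$B_{kr}(x_0)\times[t+\tau_kr^2\kappa^{1-m},\,t+2\tau_kr^2\kappa^{1-m}]$.
\end{enumerate}
For the same reason, the sets $\{u(\cdot,t)>0\}$ increase to $\R^N$.

The next lemma is the Aleksandrov reflection principle; cf.\ \cite{CVW}.

\begin{lemma}\label{lem:refl}
Let $t>0$.
\begin{enumerate}[label=(\alph*)]
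\item If $|y|^2-|x|^2\ge2R_0|y-x|$, then $u(y,t)\le u(x,t)$. This applies in
particular when $|y|\ge|x|+2R_0$.
\item If $|e|=1$ and $x\cdot e\ge R_0$, then $u(x+se,t)$ is nonincreasing in
$s\ge0$. Hence $u(\cdot,t)$ attains its maximum in $\overline B_{R_0}$. At
points with $u>0$ and $r=|x|>R_0$, the radial and tangential derivatives
satisfy $u_r\le0$ and $|\nabla_\tau u|\le R_0(r^2-R_0^2)^{-1/2}|u_r|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda\ge R_0$, and let $v$ be the reflection of $u$ in
$\{x\cdot e=\lambda\}$. Testing \eqref{eq:kato} with $x\cdot e-\lambda$ and
using Gronwall's inequality, we get $u\le v$ in $\{x\cdot e>\lambda\}$. Part
(a) follows by taking the bisector of $x$ and $y$, and (b) is a special case
of (a).
\end{proof}

Define the energy and the dissipation by
\[
 E[V]=\int_{\R^N}\Bigl(\frac12|\nabla V|^2-H(V)\Bigr)dx,\qquad
 D(t)=\int_{\{u(\cdot,t)>0\}}u^{m-1}u_t^2\,dx.
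\]

\begin{lemma}\label{lem:energy}
For $0\le s<t$,
\begin{equation}\label{eq:E1}
 \int_s^t\!\!\int|\nabla W|^2\le\int u^{m+1}(\cdot,s)+\int_s^t\!\!\int Wf(u).
\end{equation}
If $W(\cdot,s)\in H^1$, then $W(\cdot,t)\in H^1$ and
\begin{gather}
 E[W(\cdot,t)]+m\int_s^tD\le E[W(\cdot,s)],\label{eq:E2}\\
 \bigl\|u^{\frac{m+1}2}(\cdot,t)-u^{\frac{m+1}2}(\cdot,s)\bigr\|_2^2
 \le C(t-s)\int_s^tD.\label{eq:E3}
\end{gather}
\end{lemma}

\begin{proof}
These are the usual energy estimates \cite[Chapter 5]{Vazquez}. Take a ball
whose interior contains the support of $u$ up to time $t$. Solve the equation
there with boundary value $\varepsilon<\theta$ and with
$u_\varepsilon^m(\cdot,s)-\varepsilon^m\in C_c^\infty$ a nonnegative
approximation of $W(\cdot,s)$. Since $u_\varepsilon\ge\varepsilon$, these
solutions are classical. Multiply by $u_\varepsilon^m-\varepsilon^m$ and by
$\partial_tu_\varepsilon^m$, let $\varepsilon\to0$, and use lower
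semicontinuity. This gives \eqref{eq:E1}, \eqref{eq:E2} and
$\partial_tu^{(m+1)/2}\in L^2$, from which \eqref{eq:E3} follows.
\end{proof}

\section{A sufficient condition for spreading}\label{sec:energy}

By dilating a fixed function, we obtain $\Psi\in C_c^1(\R^N)$ with
$0\le\Psi<1$ and $E[\Psi]<0$.

\begin{lemma}\label{lem:spread}
Let $\psi\in H^1(\R^N)$ satisfy $0\le\psi\le W(\cdot,t_0)$ for some $t_0$. If
$E[\psi]<0$, then $u$ spreads.
\end{lemma}

\begin{proof}
Replacing $\psi$ by $\min\{\psi,1\}$ does not increase $E$, so we assume
$\psi\le1$. Let $V$ minimize $E$ on $\{V\in H^1:0\le V\le\psi\}$. Since
$E[V]<0$, we have $\|V\|_\infty>\Theta$. For $0\le\varphi\in C_c^\infty$ and
$\varepsilon>0$,
\[
 E[V]\le E[(V-\varepsilon\varphi)_+]\le E[V-\varepsilon\varphi].
\]
Hence $\Delta V+h(V)\ge0$ in $\R^N$. The solution with initial datum $V^{1/m}$
is therefore nondecreasing in time. Its $m$-th power converges locally
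uniformly to some $Z$ with $\Delta Z+h(Z)=0$ and $V\le Z\le1$. Being
superharmonic and nonzero, $Z$ is positive.

The set of $a\in\R^N$ with $V(\cdot-a)\le Z$ a.e.\ is closed and contains $0$.
For such an $a$, the difference $z=Z-V(\cdot-a)\ge0$ satisfies
$-\Delta z\ge-Cz$ and is not zero. By the weak Harnack inequality, $z$ has a
positive essential infimum on every ball. Since $Z$ is continuous and $V$ has
compact support, the set is also open. Thus $Z\ge\|V\|_\infty>\Theta$
everywhere, and comparison with $y'=f(y)$ gives $Z\equiv1$. By comparison, $u$
spreads.
\end{proof}

Let $\omega(u)$ be the set of locally uniform limits of $u(\cdot,t_n)$ with
$t_n\to\infty$.

\begin{lemma}\label{lem:nonspread}
Suppose that $u$ does not spread. Then $E[W(\cdot,t)]\ge0$ for $t>0$,
$\int_1^\infty D<\infty$, and $\limsup_{t\to\infty}\max u(\cdot,t)<1$. Every
sequence $t_n\to\infty$ has a subsequence along which $u(x,t_n+s)$ converges
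locally uniformly to a stationary solution.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:energy}, $W(\cdot,t)\in H^1$ for all $t>0$.
Lemma~\ref{lem:spread} gives $E[W(\cdot,t)]\ge0$, so $\int_1^\infty D<\infty$
by \eqref{eq:E2}. The H\"older estimates give convergent subsequences, and
\eqref{eq:E3} shows that their limits do not depend on $s$.

If the upper limit of $\max u$ were $1$, some element of $\omega(u)$ would
attain its maximum $1$ in $\overline B_{R_0}$. By the strong maximum principle
it would be identically $1$. Then $W(\cdot,t)\ge\Psi$ for some $t$, and $u$
would spread.
\end{proof}

When we study one transition solution, we shift time and enlarge $R_0$. We may
then assume that $u_0$ is continuous and that, for all $t\ge0$,
\begin{equation}\label{eq:norm}
 0\le u<1,\qquad0\le E[W(\cdot,t)]\le E_0,\qquad\int_0^\infty D<\infty.
\end{equation}
In particular $f(u)\ge0$. It follows from \eqref{eq:E3} that
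\begin{equation}\label{eq:growth}
 \bigl\|u^{\frac{m+1}2}(\cdot,t)-u^{\frac{m+1}2}(\cdot,s)\bigr\|_2^2\le C|t-s|,
 \qquad\int u^{m+1}(\cdot,t)=o(t)\quad(t\to\infty).
\end{equation}

\begin{proposition}\label{prop:N2}
If $N=2$, every transition solution tends to $\theta$ locally uniformly.
\end{proposition}

\begin{proof}
If $U\in\omega(u)$, then $U^m$ is bounded and superharmonic in $\R^2$. So $U$
is a constant zero of $f$, and $U<1$. If $U<\theta$, then $u$ vanishes by
Lemma~\ref{lem:refl}(b) and (B1). Hence $\omega(u)=\{\theta\}$.
\end{proof}

\section{Exclusion of nondecaying limits}\label{sec:local}

In Sections~\ref{sec:local}--\ref{sec:conv}, $N\ge3$ and $u$ is a transition
solution satisfying \eqref{eq:norm}.

\begin{proposition}\label{prop:local}
There is $L\ge4R_0$ such that $u(x,t)<\theta$ for $|x|\ge L/2$ and $t\ge0$.
Moreover, $W(x,t)\le C|x|^{2-N}$.
\end{proposition}

\begin{proof}
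Suppose that there is no such $L$. For a large $\ell$, let $T$ be the first
time at which $u\ge\theta$ somewhere in $\{|x|\ge\ell\}$. Then $H(W)=0$ for
$|x|\ge\ell$ and $t\le T$. By Lemma~\ref{lem:refl}(a), $u(\cdot,T)\ge\theta$
in $B_{\ell-2R_0}$, so $T\ge c\ell^N$ by \eqref{eq:growth}.

Put $\tau=\tau_9(\theta/2)^{1-m}/9$ and $t_1=T-2\tau\ell^2$. Since $N\ge3$, we
have $t_1>0$ for large $\ell$, and \eqref{eq:growth} gives
\[
 \bigl\|u^{\frac{m+1}2}(\cdot,T)-u^{\frac{m+1}2}(\cdot,t_1)\bigr\|_2^2
 \le C\ell^2=o(\ell^N).
\]
Hence $u(\cdot,t_1)\ge\theta/2$ at some point with $|x|\ge\ell/2$, and
therefore in all of $B_{\ell/3}$. By (B2),
\begin{equation}\label{eq:lower}
 u\ge c_9\theta/2\quad\text{in }B_{3\ell}\times[T-\tau\ell^2,T].
\end{equation}

Let $X=\xi(|x|/\ell)\,x$, where $\xi(s)=\min\{1,(1-\ln s)_+\}$. This vector
field is supported in $B_{3\ell}$, and $-1\le s\xi'(s)\le0$. For
$t\in[T-\tau\ell^2,T]$, multiply the equation by $X\cdot\nabla W$ and
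integrate by parts:
\begin{align*}
 \int u_t\,X\cdot\nabla W
 &=\int\Bigl[\frac{N-2}2\,\xi|\nabla W|^2
   +s\xi'(s)\Bigl(\frac12|\nabla W|^2-W_r^2\Bigr)-NH(W)\Bigr]\\
 &\le NE[W]-\frac12\|\nabla W\|_2^2,
\end{align*}
where $s=|x|/\ell$. By \eqref{eq:lower}, the left side is at least
$-C\ell\sqrt{D(t)}\,\|\nabla W\|_2$. Thus $\|\nabla W\|_2^2\le C+C\ell^2D(t)$.
On the other hand, \eqref{eq:lower} and Sobolev's inequality give
$\|\nabla W\|_2^2\ge c\ell^{N-2}$. Integrating over $[T-\tau\ell^2,T]$, we get
\[
 c\ell^N\le C\ell^2+C\ell^2\int_0^\infty D,
\]
which is false for large $\ell$.

So $L$ exists. In $\{|x|>L/2\}$ there is no reaction, and comparison with a
stationary solution gives $W\le(L/2|x|)^{N-2}$.
\end{proof}

Let $\alpha(t)\in\overline B_{R_0}$ be a maximum point of $W(\cdot,t)$.

\begin{lemma}\label{lem:compact}
Every sequence $t_n\to\infty$ has a subsequence along which
\[
 W(x,t_n+s)\to V(|x-a|)\quad\text{in }C^{2,1}_{\rm loc}(\R^N\times\R)
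\]
and $\alpha(t_n+s)\to a$ locally uniformly in $s$, where $V^{1/m}\in\cS$. The
function $V'(r)/r$ extends to a continuous negative function on $[0,\infty)$.
\end{lemma}

\begin{proof}
Let $V^{1/m}$ be a limit given by Lemma~\ref{lem:nonspread}. By (B1), $V$ is
not zero. It is superharmonic, hence positive, so the Schauder estimates give
convergence in $C^{2,1}_{\rm loc}$. By Proposition~\ref{prop:local}, $V$ tends
to zero at infinity and is harmonic outside a ball.

We apply the method of moving planes \cite{GNN}. By Lemma~\ref{lem:refl}, the
planes can be started at distance $R_0$ from the origin. An inequality between
$V$ and its reflection in a large half-ball extends to the half-space, by the
maximum principle for harmonic functions. The strong maximum principle and
Hopf's lemma therefore allow each plane to move until it is a plane of
symmetry. Thus $V$ is radial and decreasing about some point $a$.

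Since $V$ is not harmonic, its maximum lies in $(\Theta,1)$. The last
assertion follows from $V'(r)=-r^{1-N}\int_0^rs^{N-1}h(V(s))\,ds$.
\end{proof}

\section{Asymptotic symmetry}\label{sec:sym}

We now show that the motion of the center and the nonradial part of $W$ are
summable in time.

\begin{proposition}\label{prop:sym}
There are $\tau>0$ and times $s_k=s_0+k\tau$ with the following property. Put
$a_k=\alpha(s_k)$, let $\overline W_k(r)$ be the mean of $W(\cdot,s_k)$ on
$\partial B_r(a_k)$, and put
\[
 n_k=\sup_{|y|\le4L}\bigl|W(a_k+y,s_k)-\overline W_k(|y|)\bigr|.
\]
Then $\sum_k(|a_{k+1}-a_k|+n_k)<\infty$.
\end{proposition}

\begin{proof}
Fix a unit vector $e$. None of the constants or times below depends on $e$.
Write $y=y_1e+y'$ with $y'\perp e$, and put $\Pi=\{y_1>0\}$ and
$\Pi_R=\Pi\cap B_R$. For $|\lambda|\le L/2$ and $y\in\Pi$, set
$x^\pm=(\lambda\pm y_1)e+y'$ and
\[
 \zeta_\lambda=u(x^+,t)-u(x^-,t),\qquad z_\lambda=W(x^+,t)-W(x^-,t),\qquad
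 v_\lambda=z_\lambda/y_1.
\]
If $y\notin\Pi_L$, then $f(u(x^\pm,t))=0$.

We have $v_\lambda=\int_{-1}^1\partial_eW((\lambda+sy_1)e+y',t)\,ds$. For the
limit profile $V(|x-a|)$ and $\lambda=a\cdot e$, this gives $v_\lambda=0$ and
$\partial_\lambda v_\lambda=2V'(r)/r<0$, where $r=|x^+-a|$. The same
computation applies to $\zeta_\lambda/y_1$. By Lemma~\ref{lem:compact}, for
each $R$ there is therefore $c_R>0$ such that
\begin{equation}\label{eq:dlambda}
 -c_R^{-1}\le\partial_\lambda v_\lambda\le-c_R,\qquad
 \partial_\lambda\zeta_\lambda\le0\qquad\text{in }\Pi_R
\end{equation}
when $t$ is large and $|\lambda-\alpha(t)\cdot e|\le c_R$. Also
$v_{\alpha(t)\cdot e}\to0$ uniformly in $\Pi_R$. Hence exactly one $\lambda$
in this range satisfies $\sup_{\Pi_R}v_\lambda(\cdot,t)=0$. We call it
$\Lambda_R(t)$. It is nondecreasing in $R$, and
$\Lambda_R(t)-\alpha(t)\cdot e\to0$.

We will choose first $\tau\in(0,1)$, then $\rho\ge5L$, and then a large $t_0$.
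Put $t_k=t_0+k\tau$ and $\lambda_0=\Lambda_\rho(t_0)$. Let $\lambda_{k+1}$ be
the point of $[\Lambda_{2L}(t_{k+1}),\Lambda_\rho(t_{k+1})]$ nearest to
$\lambda_k$, and put $l_k=\lambda_{k+1}-\lambda_k$. For large $t_0$,
\eqref{eq:dlambda} with $R=2L$ and $R=\rho$ applies to all the planes used
below. Define
\[
 \varphi=\frac{y_1}{(1+|y|^2)^{N/2}},\qquad
 \cM(\lambda,t)=\int_\Pi\varphi\,(\zeta_\lambda)_+,\qquad
 I_k=\int_{t_k}^{t_{k+1}}\!\!\int_\Pi\frac{y_1(z_{\lambda_k})_+}{(1+|y|^2)^{N/2+2}}.
\]

\step1 We keep the plane $\lambda=\lambda_k$ fixed on $[t_k,t_{k+1}]$. Let
$\chi$ be a radial cutoff that equals one in $B_L$ and is supported in
$B_{2L}$. Then $|\Delta(y_1\chi)|\le Cy_1$. In $\Pi_{2L}$ we have
$\zeta_+\le Cz_+$, and $\zeta_+(\cdot,t_k)=0$ because
$\lambda_k\ge\Lambda_{2L}(t_k)$. Testing \eqref{eq:kato} with $y_1\chi$ gives
\[
 \int_{\Pi_L}y_1\zeta_+(y,t)\,dy\le CI_k\qquad(t_k\le t\le t_{k+1}),
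\]
where $C$ does not depend on $\tau$ or $\rho$. Next we test \eqref{eq:kato}
with $\varphi$. Since $\Delta\varphi=-N(N+2)y_1(1+|y|^2)^{-N/2-2}$,
\begin{equation}\label{eq:step1}
 \cM(\lambda_k,t_{k+1})-\cM(\lambda_k,t_k)\le-N(N+2)I_k+C\tau I_k\le-I_k.
\end{equation}
Here we have fixed $\tau$ small enough for the last inequality.

\step2 On any fixed $\Pi_R$, the function $z=z_{\lambda_k}$ solves
$z_t=b\Delta z+cz$ with $b=mu^{m-1}(x^+,t)$. For large $t$, the coefficient
$b$ is uniformly positive and Lipschitz, and $c$ is bounded. So $v=z/y_1$
solves
\[
 v_t=b\Bigl(\Delta v+\frac2{y_1}v_{y_1}\Bigr)+cv.
\]
Regard $y_1$ as the modulus of a variable in $\R^3$. This is then a uniformly
parabolic equation in a ball of $\R^{N+2}$, where Lebesgue measure is
$4\pi y_1^2\,dy$. It holds weakly across $\{y_1=0\}$, since $v$ and $\nabla v$
are bounded. The local boundedness estimate for subsolutions \cite{AS}, in its
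$L^1$ form, gives
\begin{equation}\label{eq:sup}
 v_{\lambda_k}\le C_RI_k\quad\text{in }\Pi_R\times[t_k+\tau/4,t_{k+1}].
\end{equation}
If $l_k>0$, then $\lambda_{k+1}=\Lambda_{2L}(t_{k+1})$. Hence
\eqref{eq:dlambda} and \eqref{eq:sup} with $R=2L$ yield
\begin{equation}\label{eq:step2}
 (l_k)_+\le C_0I_k,\qquad\text{with }C_0\text{ independent of }\rho.
\end{equation}

\step3 At time $t_{k+1}$ we move the plane from $\lambda_k$ to
$\lambda_{k+1}$. The part of $\cM$ coming from $\Pi_\rho$ does not increase.
If $l_k>0$, this follows from \eqref{eq:dlambda}. If $l_k<0$, then
$\lambda_{k+1}=\Lambda_\rho(t_{k+1})$, and this part is zero after the move.

By Lemma~\ref{lem:refl}(b) and Proposition~\ref{prop:local}, the remaining
part changes by at most
\[
 C|l_k|\int_{|x|>\rho/2}|x|^{1-N}|\nabla u|
 \le C|l_k|\int_{|x|>\rho/2}|x|^{1-N}(-u_r)
 \le C_1\rho^{-(N-2)/m}|l_k|.
\]
Fix $\rho$ so large that $\varepsilon:=C_1\rho^{-(N-2)/m}\le1/(4C_0)$.
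Together with \eqref{eq:step1}, we obtain
\[
 \cM(\lambda_{k+1},t_{k+1})\le\cM(\lambda_k,t_k)-I_k+\varepsilon|l_k|.
\]
Since $|\lambda_k|\le L/2$, \eqref{eq:step2} gives
$\sum_{k<n}|l_k|\le2C_0\sum_{k<n}I_k+L$. Summing over $k$, we find
$\frac12\sum_kI_k\le\cM(\lambda_0,t_0)+\varepsilon L$. Therefore
\begin{equation}\label{eq:step3}
 \sum_k(I_k+|l_k|)\le C.
\end{equation}

\step4 Put $s_k=t_k+\tau/2$. By \eqref{eq:sup}, the function
$C_{2\rho}I_k-v_{\lambda_k}$ is nonnegative in
$\Pi_{2\rho}\times[t_k+\tau/4,t_{k+1}]$. It solves the equation of Step 2 with
a source term of size $O(I_k)$. Since
$\lambda_{k+1}\le\Lambda_\rho(t_{k+1})$, \eqref{eq:dlambda} gives
$\sup_{\Pi_\rho}v_{\lambda_k}(\cdot,t_{k+1})\ge-C|l_k|$. The parabolic Harnack
inequality \cite{AS} now yields
\[
 \sup_{\Pi_\rho}|v_{\lambda_k}(\cdot,s_k)|\le C(I_k+|l_k|).
\]
Since $\nabla W(a_k,s_k)=0$, the function $v_{a_k\cdot e}(\cdot,s_k)$ vanishes
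at the boundary point $y=a_k'$. Using \eqref{eq:dlambda} twice, we get
\[
 |\lambda_k-a_k\cdot e|+\sup_{\Pi_\rho}|v_{a_k\cdot e}(\cdot,s_k)|
 \le C(I_k+|l_k|).
\]
By \eqref{eq:step3} for the coordinate directions,
$\sum|a_{k+1}-a_k|<\infty$. Moreover, with $y^e=y-2(y\cdot e)e$,
\[
 \sum_k\sup_{|y|\le4L}|W(a_k+y,s_k)-W(a_k+y^e,s_k)|\le C.
\]
If $e$ is uniformly distributed on the unit sphere, then $y^e$ has a density
proportional to $|y-y^e|^{2-N}$ on $\partial B_{|y|}$. This density is bounded
below by a fixed multiple of the uniform one. Averaging over $e$ therefore
gives $\sum n_k<\infty$.
\end{proof}

\section{General convergence}\label{sec:conv}

Put $R=3L$. For $q\in(0,1)$, let $V_q$ be the regular radial solution of
$\Delta V+h(V)=0$ with $V_q(0)=q$. We use two elementary estimates for a
regular radial solution of $\Delta z+cz=g$ in a fixed ball $B_\rho$, where $c$
is bounded:
\begin{equation}\label{eq:ode}
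 \|z\|_{C^1}\le C(|z(0)|+\|g\|_\infty),\qquad
 |z(0)|\le C(|z(\rho)|+|z'(\rho)|)\quad\text{if }g=0.
\end{equation}
Both follow from Gronwall's inequality. For the second one, note that
$|z(0)|\le2|z(r_0)|$ for a small $r_0$ depending only on the bound for $c$.

\begin{lemma}\label{lem:mod}
There are Lipschitz functions $a(t)\in\overline B_{R_0}$ and $q(t)$, defined
for large $t$, such that
$d(t):=\|W(a(t)+\cdot,t)-V_{q(t)}\|_{C^1(\overline B_R)}$ satisfies
\[
 d(t)\to0,\qquad\int^\infty\bigl(d^2+\dot q^2+|\dot a|\bigr)\,dt<\infty.
\]
\end{lemma}

\begin{proof}
Let $\delta_k$ be the supremum of $|u_t|$ on $B_{5L}\times[s_k,s_{k+1}]$. In
$B_{6L}$, the time difference quotients of $W$ solve a uniformly parabolic
linear equation like the one for $z$ in Step 2 above. Local boundedness gives
$\delta_k^2\le C\int_{s_k-1}^{s_{k+1}}D$, so $\sum\delta_k^2<\infty$.

Put $q_k=W(a_k,s_k)=\max W(\cdot,s_k)$. Then $|q_{k+1}-q_k|\le C\delta_k$. Let
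$a(t)$ and $q(t)$ interpolate $a_k$ and $q_k$ linearly. Averaging the equation
over spheres gives
$\Delta\overline W_k+h(\overline W_k)=O(\delta_k+n_k)$ in $B_{4L}$. By
\eqref{eq:ode}, $\overline W_k-V_{q_k}=O(\delta_k+n_k)$ there. Hence, for
$s_k\le t\le s_{k+1}$, the function $W(a(t)+\cdot,t)-V_{q(t)}$ and its
Laplacian are $O(\delta_k+n_k+|a_{k+1}-a_k|)$ in $B_{4L}$. The interior
gradient estimate gives the same bound for $d(t)$, and
Proposition~\ref{prop:sym} completes the proof.
\end{proof}

Thus $a(t)$ converges. Put $q_*=\liminf q(t)$ and $q^*=\limsup q(t)$, and
suppose that $q_*<q^*$. By Lemma~\ref{lem:compact}, $V_q^{1/m}\in\cS$ for
every $q\in[q_*,q^*]$, and $V_q=Qr^{2-N}$ for $r\ge L$, with some $Q>0$. By
\eqref{eq:ode}, $q\mapsto Q$ is a bi-Lipschitz map onto an interval
$[Q_*,Q^*]$. We write $V^Q$ for $V_q$. Uniformly in $Q$, we have
$(V^Q)'(r)\le-cr$ on $[0,R]$. In particular, $h'(V^Q)$ is defined almost
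everywhere.

Although $h$ is only Lipschitz, the equation can be linearized at $V^Q$ with a
quadratic error.

\begin{lemma}\label{lem:lin}
Let $V=V^Q$ and $\mathcal R(z)=h(V+z)-h(V)-h'(V)z$.
\begin{enumerate}[label=(\alph*)]
\item For $z,\xi\in C^1(\overline B_R)$ with $|z|\le1$, we have
$|\int_{B_R}\mathcal R(z)\xi|\le C\|\xi\|_{C^1}\|z\|_{C^1}^2$.
\item The derivative $\Phi_Q=\partial_QV^Q$ exists and is bounded in
$C^1(\overline B_R)$. It solves $\Delta\Phi_Q+h'(V^Q)\Phi_Q=0$ and equals
$r^{2-N}$ for $r\ge L$. The map $Q\mapsto\Phi_Q$ is Lipschitz into $L^1(B_R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $P=H(V+z)-H(V)-h(V)z$. Then $|P|\le Cz^2$ and
\[
 \nabla P=\mathcal R(z)\nabla V+\bigl(h(V+z)-h(V)\bigr)\nabla z.
\]
The field $Y=\xi\nabla V/|\nabla V|^2$ satisfies $|Y|\le C\|\xi\|_{C^1}/r$ and
$|\dv Y|\le C\|\xi\|_{C^1}/r^2$. Both bounds are integrable, since $N\ge3$.
Multiply the identity by $Y$ and integrate the left side by parts. The origin
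contributes no boundary term, and (a) follows.

(b) Let $z=V^{Q'}-V^Q$. By \eqref{eq:ode}, the quotient $z/(Q'-Q)$ is bounded
in $W^{2,\infty}$. Also $\Delta z+h'(V)z=-\mathcal R(z)$. By (a), every $C^1$
limit of the quotient as $Q'\to Q$ solves the linearized equation. It equals
$r^{2-N}$ for $r\ge L$, so it is unique by \eqref{eq:ode}.

The function $w=z-(Q'-Q)\Phi_Q$ vanishes for $r\ge L$. Let $\xi$ be the radial
solution of $\Delta\xi+h'(V)\xi=\operatorname{sign}w$ with $\xi(0)=0$. By
\eqref{eq:ode} and (a),
\[
 \int|w|=-\int\mathcal R(z)\xi\le C|Q'-Q|^2.
\]
Exchanging $Q$ and $Q'$, we get $\|\Phi_{Q'}-\Phi_Q\|_{L^1}\le C|Q'-Q|$.
\end{proof}

\begin{theorem}\label{thm:conv}
If $N\ge3$, every transition solution converges uniformly to a translate of an
element of $\cS$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:local} and Lemmas~\ref{lem:compact}
and~\ref{lem:mod}, it suffices to exclude $q_*<q^*$. Suppose that $q_*<q^*$.
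Let $Q(t)$ correspond to the point of $[q_*,q^*]$ nearest to $q(t)$. Put
$Q_0=(Q_*+Q^*)/2$ and $\gamma=(Q^*-Q_*)/10$. Define
\[
 \tilde u(y,t)=u(a(t)+y,t),\qquad\widetilde W=\tilde u^m,\qquad
 \Gamma=|y|^{2-N},\qquad\psi=\widetilde W/\Gamma.
\]
The function $\psi$ is bounded. Let $\overline\psi(r,t)$ be its mean on
$\{|y|=r\}$.

\step1 We show that $\psi$ is almost radial for $|y|\ge R$. Fix a unit vector
$e$. By Lemma~\ref{lem:refl}(a),
\begin{equation}\label{eq:sandwich}
 u((r+L)e,t)\le\tilde u(y,t)\le u((r-L)e,t)\qquad(|y|=r\ge R).
\end{equation}
In particular,
\begin{equation}\label{eq:oscint}
 \int_R^\infty\osc_{|y|=r}\tilde u\,dr\le2L.
\end{equation}
For large $r$, the functions $r^{(N-2)/m}u(rx,r^{N-(N-2)/m}t)$ are uniformly
bounded solutions of the porous medium equation in $\{1/2<|x|<2\}$. Their
initial data vanish there, so they extend by zero to $t<0$ and are uniformly
H\"older continuous. By \eqref{eq:sandwich}, $\osc_{|y|=r}\psi\to0$ as
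$r\to\infty$, uniformly in $t$. For bounded $r$, the oscillation tends to zero
as $t\to\infty$, by Lemma~\ref{lem:compact}. Hence, if $T$ is large, then
\begin{equation}\label{eq:almost}
 |\psi(y,t)-\overline\psi(|y|,t)|\le\frac\gamma4,\qquad
 |\overline\psi(R,t)-Q(t)|\le\frac\gamma4\qquad(|y|\ge R,\ t\ge T).
\end{equation}

\step2 Choose $T_0>T$ with $Q(T_0)=Q_0+4\gamma$. Let $T_j$ be the first time
after $T_{j-1}$ at which $Q=Q_0+(-1)^j4\gamma$. Let $\cO_j$ be the component
of
\[
 \bigl\{(r,t)\in[R,\infty)\times[T,T_j]:\
 (-1)^j(\overline\psi(r,t)-Q_0)>\gamma\bigr\}
\]
that contains $(R,T_j)$. We claim that, if $T$ is large enough, then for every
$j\ge1$
\begin{equation}\label{eq:claim}
 \cO_j\text{ meets }\{t=T\}\text{ or }\{R\}\times[T,T_{j-1}).
\end{equation}

Suppose that \eqref{eq:claim} fails for some $j$, and write $\cO=\cO_j$. We
first check that $\tilde u(y,t)>0$ whenever $(|y|,t)\in\cO$. For even $j$ this
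follows from \eqref{eq:almost}. Let $j$ be odd and suppose that
$\tilde u(y,t)=0$. By Lemma~\ref{lem:refl}(b), $\tilde u(sy,t)=0$ for all
$s\ge1$. So $\overline\psi(r,t)\le\gamma/4$ for $r\ge|y|$. Then $\cO$ contains
the region of large $r$ where $u$ vanishes for all times up to $T_j$, and
hence meets $\{t=T\}$. This proves the positivity, and it also shows that
$\cO$ is bounded.

Fix a smooth nondecreasing function $\beta$ that vanishes exactly on
$[Q_0-2\gamma,Q_0+2\gamma]$. Define
\[
 \eta(r,s)=\int_{(Q_0r^{2-N})^{1/m}}^s\beta(r^{N-2}\varsigma^m)\,d\varsigma\ge0,
 \qquad
 \cG(t)=\int_{(|y|,t)\in\cO}\Gamma\,\eta(|y|,\tilde u)\,dy.
\]
By \eqref{eq:almost}, $\beta(\psi)$ and $\eta(|y|,\tilde u)$ vanish near the
relative boundary of $\cO$. The computations below therefore take place in a
compact set where $u$ is classical. Also $\cG(T)=0$.

For $|y|\ge R$ we have
$\Gamma\tilde u_t=\dv(\Gamma^2\nabla\psi)+\Gamma\,\dot a\cdot\nabla\tilde u$.
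Put $S=\{t:(R,t)\in\cO\}$, so that $S\subset(T_{j-1},T_j]$. Since
$\beta'\ge0$, integration by parts gives
\begin{equation}\label{eq:G}
 \cG'\le-\mathbf1_S\int_{\partial B_R}\beta(\psi)\Gamma^2\psi_r
 +\dot a\cdot\int_{(|y|,t)\in\cO}\Gamma\beta(\psi)\nabla\tilde u.
\end{equation}

The last integral is bounded by a constant independent of $j$ and $T$. To see
this, put $\nu=y/|y|$ and write
$\beta(\psi)\nabla\tilde u=\nabla[\eta(|y|,\tilde u)]-\eta_r\nu$. Up to a
bounded term on $\partial B_R$, the integral equals
$-\int G(|y|,\tilde u)\,\nu$, where $G=\Gamma_r\eta+\Gamma\eta_r$. Since
$\psi$ is bounded, $|\partial_sG(r,s)|\le Cr^{1-N}$ on the range of
$\tilde u$. Since $\nu$ has mean zero, the integral over $\{|y|=r\}$ is at
most $C\osc_{|y|=r}\tilde u$. Now apply \eqref{eq:oscint}.

For $t\in S$, the choice of $T_j$ and \eqref{eq:almost} give
$|Q(t)-Q_0|\le4\gamma$. Hence $V_{q(t)}=V^{Q(t)}$. Put $z=\widetilde W-V^Q$.
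On $\partial B_R$ we have $\psi=Q+O(d)$ and $\psi_r=O(d)$. By Green's formula
and Lemma~\ref{lem:lin},
\begin{align*}
 \int_{\partial B_R}\Gamma^2\psi_r
 &=\int_{\partial B_R}\bigl(\Phi_Qz_r-z(\Phi_Q)_r\bigr)
 =\int_{B_R}\Phi_Q\bigl(\Delta z+h'(V^Q)z\bigr)\\
 &=\int_{B_R}\Phi_Q\tilde u_t+O(d^2+|\dot a|).
\end{align*}
Let $U^Q=(V^Q)^{1/m}$, and define
\[
 M(Q)=\int_{B_R}\frac{\Phi_Q^2}{m(U^Q)^{m-1}}\ge c,\qquad
 F(t)=\int_{Q_0}^{Q(t)}\beta M+\beta(Q)\int_{B_R}\Phi_Q(\tilde u-U^Q).
\]
On $S$ we have $|\tilde u-U^Q|\le Cd$, so Lemma~\ref{lem:lin}(b) gives
\[
 F'=\beta(Q)\int_{B_R}\Phi_Q\tilde u_t+O(d\,|\dot Q|).
\]
Thus \eqref{eq:G} becomes
\[
 \cG'\le-\mathbf1_SF'+C(d^2+\dot q^2+|\dot a|).
\]
At each endpoint of a component of $S$, other than $T_j$, we have
$|Q-Q_0|\le5\gamma/4$ and hence $F=0$. Integrating over $[T,T_j]$, we obtain
\[
 F(T_j)\le C\int_T^\infty(d^2+\dot q^2+|\dot a|)\,dt.
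\]
But $F(T_j)\ge c-Cd(T_j)$, where $c>0$ does not depend on $j$ or $T$. For
large $T$ this contradicts Lemma~\ref{lem:mod}. This proves \eqref{eq:claim}.

\step3 Order the boundary of the quadrant $[R,\infty)\times[T,\infty)$ by
assigning the number $t-T$ to $(R,t)$ and the number $R-r$ to $(r,T)$. By
\eqref{eq:claim}, an arc $\mathcal C_j\subset\cO_j$ joins the boundary point
$T_j-T$ to a boundary point $p_j<T_{j-1}-T$.

The arcs $\mathcal C_j$ and $\mathcal C_{j+1}$ are disjoint, because
$\overline\psi-Q_0$ has opposite signs on them. By the Jordan curve theorem,
their endpoints do not interlace. Hence $p_{j+1}<p_j$. The points $p_j$ with
$j$ even are bounded below, since $\overline\psi(\cdot,T)$ has compact
support. So the sequence $p_j$ converges. This contradicts the continuity of
$\overline\psi$, because $(-1)^j(\overline\psi-Q_0)>\gamma$ at $p_j$.
\end{proof}

\section{Sharp thresholds}\label{sec:sharp}

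We now allow any $N\ge2$. We first show that the free boundary cannot wait
when it is far from the initial support. For $f=0$, results of this kind go
back to Caffarelli and Friedman \cite{CF}.

\begin{lemma}\label{lem:expand}
Let $|x_0|\ge3R_0$ and $0<t_1<t_2$. If $u(x_0,t_2)=0$, then
$x_0\notin\supp u(\cdot,t_1)$.
\end{lemma}

\begin{proof}
Put $e=x_0/|x_0|$. Let $r\le R_0/4$, $x\in B_r(x_0)$ and $t\le t_1$. By
Lemma~\ref{lem:refl}(a), $u(\cdot,t)\ge u(x,t)$ in $B_r(x_0-6re)$. Since
$u(x_0,\cdot)=0$ up to time $t_2$, (B2) with $k=7$ gives
\[
 \min\{u(x,t),\theta\}^{m-1}\le\tau_7r^2/(t_2-t_1).
\]
Hence there are $r_0\le R_0/4$ and $C_1$ such that, in
$B_{r_0}(x_0)\times(0,t_1]$, we have $u\le\theta$ and
$p:=\frac m{m-1}u^{m-1}\le C_1|x-x_0|^2$. In this cylinder,
$p_t=(m-1)p\Delta p+|\nabla p|^2$.

Suppose that $p(\cdot,t)=0$ in $B_r(x_0)$, where $r\le r_0$. For
$y\in B_{r/2}(x_0)$, compare $p$ in $B_{r/2}(y)$ with the exact solution
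\[
 (x,s)\mapsto\frac{4C_1|x-y|^2}{1-4C_1k(s-t)},\qquad k=2N(m-1)+4.
\]
It follows that $p=0$ in $B_{r/2}(x_0)$ up to time
$\min\{t_1,t+1/(8C_1k)\}$. The time step does not depend on $r$. Starting from
$t=0$ and $r=r_0$, we reach $t_1$ in finitely many steps.
\end{proof}

\begin{lemma}\label{lem:dilate}
Let $u$ and $\hat u$ be solutions with data in $\mathscr Y$ such that
$\hat u_0\ge Au_0$ for some $A>1$. Suppose that $u$ does not spread. Then
there are $T>0$ and $\lambda>1$ such that
\begin{equation}\label{eq:dilate}
 \hat u(x,t)\ge v(x,t):=u\bigl(x/\lambda,\,T+(t-T)/\lambda^2\bigr)
 \qquad(x\in\R^N,\ t\ge T).
\end{equation}
\end{lemma}

\begin{proof}
We begin with the subsolution used in \cite[Lemma 7.1]{Zhou}. There is $K$
such that $|b^mf(z)-f(bz)|\le K(b-1)z$ for $1\le b\le A$ and
$0\le z\le\|u\|_\infty$. Put $b(t)=1+(A-1)e^{-Kt}$ and
$s(t)=\int_0^tb^{m-1}>t$. Then $b(t)u(x,s(t))$ is a subsolution, so
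$\hat u(x,t)\ge u(x,s(t))$.

Choose $T$ such that $u<1$ for $t\ge T$ and $u(\cdot,T)>0$ in
$\overline B_{3R_0}$. By Lemma~\ref{lem:expand}, $u(\cdot,s(T))$ is positive
on $\supp u(\cdot,T)$, and hence so is $\hat u(\cdot,T)$. Recall that
$\hat u\ge u$. Suppose that $\hat u(\cdot,T)=u(\cdot,T)$ at a point of
$\{u(\cdot,T)>0\}$. By the strong maximum principle, equality holds on a whole
component of this set, and so on its boundary. This is impossible, because
$u=0<\hat u$ there.

Thus $\hat u(\cdot,T)>u(\cdot,T)$ on the compact set $\supp u(\cdot,T)$. By
continuity, \eqref{eq:dilate} holds at $t=T$ for some $\lambda>1$. Finally,
$v_t=\Delta v^m+\lambda^{-2}f(v)$ and $f(v)\ge0$, so $v$ is a subsolution of
\eqref{eq:PDE}.
\end{proof}

\begin{proposition}\label{prop:sharp3}
Let $N\ge3$. The solutions $u$ and $\hat u$ in Lemma~\ref{lem:dilate} cannot
both be transition solutions.
\end{proposition}

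\begin{proof}
Suppose that they are. By Theorem~\ref{thm:conv}, $v^m$ and $\hat u^m$ have
positive limits $V\le Z$ that vanish at infinity, and
\[
 \Delta V+\lambda^{-2}h(V)=0,\qquad\Delta Z+h(Z)=0,\qquad
 0\le h(V)\not\equiv0.
\]
The set of $a$ with $V(\cdot-a)\le Z$ is closed and contains $0$. For such an
$a$, the function $V(\cdot-a)$ is a subsolution of the equation for $Z$ but
not a solution. The strong maximum principle gives $V(\cdot-a)<Z$. On a large
ball this inequality persists for all $a'$ near $a$. Outside that ball both
functions are harmonic and tend to zero, so it persists everywhere. The set is
therefore all of $\R^N$. This gives $Z\ge\max V$, which contradicts the decay
of $Z$.
\end{proof}

\begin{proposition}\label{prop:sharp2}
Let $N=2$. The solutions $u$ and $\hat u$ in Lemma~\ref{lem:dilate} cannot
both be transition solutions.
\end{proposition}

\begin{proof}
Suppose that they are, and put $\mu=\lambda^{-2}<1$. Then $v$ is a transition
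solution for the reaction $\mu f$. In this proof we write $u$ for $\hat u$,
and we put $W=u^m$ and $V=v^m$. Thus $V\le W$, and both tend to $\Theta$
locally uniformly. After a time shift, both solutions satisfy \eqref{eq:norm}
and \eqref{eq:growth} for their respective reactions, with a common $R_0$. Fix
$\kappa\in(0,\Theta)$ such that
\begin{equation}\label{eq:kappa}
 (\Theta-\kappa)^2>\mu\Theta^2.
\end{equation}

\step1 We select a sequence of times. By \eqref{eq:growth} and
Lemma~\ref{lem:refl}(a), for large $T$ the function $f(u)$ is supported in
$B_{\sqrt T}$ for $t\le T$. H\"older's inequality also gives
$\sup_{t\le T}\int_{B_{2\sqrt T}}u=o(T)$. Testing the equation with a cutoff
$\chi(x/\sqrt T)$, we obtain $\int_0^T\!\int f(u)=o(T)$. Then \eqref{eq:E1}
gives $\int_0^T\|\nabla W\|_2^2=o(T)$, and clearly
$\int_T^{2T}tD(t)\,dt=o(T)$. The same holds for $v$. Hence there is a sequence
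$t\to\infty$ along which
\[
 t(D_u+D_v)+\|\nabla W\|_2^2+\|\nabla V\|_2^2\to0,\qquad
 Q:=\frac\mu{2\pi}\int f(v)\to0.
\]
From now on we work at these times. We have $Q>0$ by (B1), and
$\int H(W)\to0$ because $E[W]\ge0$.

A bar will denote the mean over $\partial B_r$. We have
$|\overline V(r)-\overline V(r')|^2\le\|\nabla V\|_2^2|\ln(r/r')|$. By
Lemma~\ref{lem:refl}(a), the oscillation of $V$ on $\partial B_r$ is therefore
$o(1)$, uniformly for $r\ge4R_0$. The same holds for $W$.

\step2 We describe the profile of $V$. Let $\ell$ be the least number
$\ge4R_0$ such that $V\le\Theta$ outside $B_\ell$. Then
$\overline V(\ell)\to\Theta$. Choose $\ell<\rho_1<\rho_2$ with
$\overline V(\rho_1)=\kappa$ and $\overline V(\rho_2)=\kappa/2$. In
$B_{\rho_2}$ we have $W\ge V\ge\kappa/3$, so $\rho_2^2=o(t)$ by
\eqref{eq:growth}. Hence
\begin{equation}\label{eq:ut}
 \rho_2\bigl(\|u_t\|_{L^2(B_{\rho_2})}+\|v_t\|_{L^2(B_{\rho_2})}\bigr)\to0.
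\end{equation}
For $\ell\le r\le\rho_2$, it follows that
\[
 -r\overline V'(r)=Q-\frac1{2\pi}\int_{B_r}v_t=Q+o(1)\frac r{\rho_2},\qquad
 \overline V(r)=\Theta-Q\ln\frac r\ell+o(1).
\]
Thus $Q\ln(\rho_1/\ell)\to\Theta-\kappa$ and
$Q\ln(\rho_2/\rho_1)\to\kappa/2$. In particular, $\rho_1\to\infty$ and
$\rho_1/\rho_2=o(Q^2)$. By \eqref{eq:ut},
\begin{equation}\label{eq:error}
 \int_{B_{\rho_1}}\bigl(|u_t|+|v_t|+|u_t\,x\cdot\nabla W|
 +|v_t\,x\cdot\nabla V|\bigr)=o(Q^2).
\end{equation}
Put $r_*=\ell/Q^2$ and $S=\ln(\rho_1/r_*)$. Then $QS\to\Theta-\kappa$.

\step3 We compare the two fluxes. Define
$P_W(r)=\frac r2\int_{\partial B_r}(W_r^2-|\nabla_\tau W|^2)$, and define
$P_V$ in the same way. Multiply the equation by $x\cdot\nabla W$ and use
\eqref{eq:error}. For $r\le\rho_1$, we get
\begin{equation}\label{eq:poh}
 P_W(r)=2\int_{B_r}H(W)-r\int_{\partial B_r}H(W)+o(Q^2).
\end{equation}
The same identity holds for $V$, with $\mu H$ in place of $H$. At $r=\rho_1$,
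Lemma~\ref{lem:refl}(b) and the Cauchy--Schwarz inequality give
$P_V\ge(1-o(1))\pi(r\overline V')^2$. Hence
\begin{equation}\label{eq:flux}
 2\mu\int H(V)\ge(1-o(1))\pi Q^2.
\end{equation}

Let $r_*\le r\le\rho_1$, and put $J=r^{-1}\int_{\partial B_r}H(W)$. Outside
$B_{R_0}$, the function $H(W)$ is nonincreasing along rays. Therefore
\[
 (r^2-\ell^2)J\le2\int_{B_r\setminus B_\ell}H(W)=o(1),
\]
and so $\ell^2J=o(Q^4)$. Also $\int_{B_\ell}H(W)\ge\int H(V)$. Now
\eqref{eq:poh} and \eqref{eq:flux} give, uniformly in $r$,
\[
 P_W(r)\ge2\int_{B_\ell}H(W)-\ell^2J-o(Q^2)\ge(\mu^{-1}-o(1))\pi Q^2.
\]
Consequently, for $r=r_*e^s$ with $0\le s\le S$,
\begin{equation}\label{eq:dirichlet}
 \int_{B_r}|\nabla W|^2\ge2\int_{r_*}^rP_W(\varrho)\frac{d\varrho}\varrho
 \ge2\pi(\mu^{-1}-o(1))Q^2s.
\end{equation}

\step4 Let $\varepsilon=o(1)$ be the bound from Step 1 for the oscillation of
$W$ on circles. Put $y(s)=\max W-\overline W(r_*e^s)+\varepsilon$. By
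\eqref{eq:error}, $2\pi y'(s)=\int_{B_r}f(u)+o(Q^2)$. Multiply the equation by
$W-\min_{\partial B_r}W$ and integrate over $B_r$. Since $W_r\le0$ on
$\partial B_r$ and $f(u)\ge0$, we obtain
\[
 \int_{B_r}|\nabla W|^2\le y\int_{B_r}f(u)+\int_{B_r}|u_t|
 \le2\pi yy'+o(Q^2).
\]
Combining this with \eqref{eq:dirichlet} and integrating over $[0,S]$, we get
\[
 y(S)^2\ge(\mu^{-1}-o(1))(QS)^2-o(Q^2S)=\mu^{-1}(\Theta-\kappa)^2-o(1).
\]
But $y(S)\le\max W+\varepsilon\to\Theta$. This contradicts \eqref{eq:kappa}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Sigma_0$ and $\Sigma_1$ be the sets of $\sigma>0$ for which $u_\sigma$
vanishes and spreads, respectively. By (B1), $\sigma\in\Sigma_0$ exactly when
$\max u_\sigma(\cdot,t)<\theta$ for some $t>0$. By Lemma~\ref{lem:spread},
$\sigma\in\Sigma_1$ exactly when $u_\sigma^m(\cdot,t)>\Psi$ on $\supp\Psi$ for
some $t>0$. Both conditions are open in $\sigma$, and $\Sigma_0$ contains all
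small $\sigma$. By comparison, $\Sigma_0=(0,\sigma_-)$ and
$\Sigma_1=(\sigma_+,\infty)$ with $0<\sigma_-\le\sigma_+\le\infty$.

Every finite $\sigma\in[\sigma_-,\sigma_+]$ gives a transition solution. By
Propositions~\ref{prop:sharp3} and~\ref{prop:sharp2}, there is at most one
such $\sigma$. Hence $\sigma_-=\sigma_+=:\sigma_*$, which proves (i) and (ii).
Part (iii) follows from Proposition~\ref{prop:N2} when $N=2$, and from
Proposition~\ref{prop:local} and Theorem~\ref{thm:conv} when $N\ge3$.
\end{proof}

\end{document}
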